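\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\epsilon}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eqdef}{\triangleq}

\title{The critical batch size of shadow tomography,\\ with applications to joint measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shadow tomography is the task of estimating the expectations of $m$ known observables, each of norm at most one, to
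accuracy $\eps$ from copies of an unknown quantum state. Nearly $m$ copies are needed if they are measured one at a
time, whereas polylogarithmically many suffice if they can be measured together. This paper determines how many
copies must be measured together. Let $\kappa(\eps)\approx\eps^2/2$ be the capacity of the binary symmetric channel
with crossover probability $\frac{1-\eps}{2}$, let $\log\frac1\eps=o(\log m)$, and suppose that the copies are
measured in batches of size $\beta\log m/\kappa(\eps)$. There is a sharp transition at $\beta=1$:
\begin{itemize}
\item For $\beta>1$, $O(\log m)$ repetitions of a single measurement suffice, for all observables and in every
dimension;
\item For $\beta<1$, there are observables on $O(\log m)$ qubits for which every adaptive protocol needs
$m^{(1-\sqrt\beta)^2-o(1)}$ batches.
\end{itemize}
The upper bound comes from the dual of a family of two-point testing problems, and the lower bound from a multi-copy
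entropic uncertainty relation. As applications, we show that the optimal error for jointly measuring $m$ binary
observables on $n$ copies is $(1+o(1))\sqrt{2\log m/n}$ when $\log m\ll n\le m^{o(1)}$, and that at low accuracy
noncommuting observables can require $(1-o(1))\log_2m$ copies where commuting ones require one.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Shadow tomography} \cite{Aar18} asks for the expectations of many known observables in an unknown quantum state.
Its cost depends strongly on the number of copies of the state that can be held and measured together. With one copy at
a time, the sample size must grow almost linearly in the number $m$ of observables \cite{CCHL21}. With collective
measurements, a polylogarithmic sample size suffices in every dimension \cite{JHL26,GPSTW26}. The purpose of this paper
is to find the point at which the first behavior gives way to the second.

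Let $O_1,\ldots,O_m$ be Hermitian operators on $\mathbb C^d$ with $\|O_j\|\le1$, and let $f_j(\rho)=\tr(O_j\rho)$.
A \emph{$(B,T)$-protocol} has $T$ rounds. In each round it receives a batch $\rho^{\otimes B}$ of fresh copies and
applies a measurement (POVM) with finitely many outcomes, which may depend on all earlier outcomes. Only classical
information passes between rounds. At the end it reports $\hat f_1,\ldots,\hat f_m$. Denote by $T^*(m,B,\eps)$ the
smallest $T$ such that, for every $d$ and every list of $m$ observables, some $(B,T)$-protocol satisfies
\begin{equation}\label{eq:goal}
\inf_\rho\ \PP_\rho\Big[\max_{j\le m}|\hat f_j-f_j(\rho)|\le\eps\Big]\ge\frac23 .
\end{equation}
Logarithms are natural unless a base is shown. For $x,y\in[-1,1]$, let $\kl(x\|y)$ be the Kullback--Leibler divergence
between the $\{\pm1\}$-valued random variables with means $x$ and $y$, and set
\[
\kappa(x)\eqdef\kl(x\|0)=\frac{1+x}{2}\log(1+x)+\frac{1-x}{2}\log(1-x).
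\]
Thus $\kappa(x)\ge x^2/2$, $\kappa(x)\sim x^2/2$ as $x\to0$, and $\kappa(1)=\log2$.

Our main result says that the critical batch size is $\log m/\kappa(\eps)$.

\begin{theorem}\label{thm:main}
Let $m\to\infty$ and let $\eps=\eps_m\in(0,1)$ satisfy $\log\frac1\eps=o(\log m)$. Fix $\beta>0$ and let
$B=\lceil\beta\log m/\kappa(\eps)\rceil$.
\begin{itemize}
\item If $\beta>1$, then
\begin{equation}\label{eq:above}
T^*(m,B,\eps)=O_\beta(\log m).
\end{equation}
\item If $\beta\le1$, then
\begin{equation}\label{eq:below}
m^{(1-\sqrt\beta)^2-o(1)}\le T^*(m,B,\eps)\le m^{1-\beta+o(1)} .
\end{equation}
If in addition $\eps\to1$, then $T^*(m,B,\eps)=m^{1-\beta+o(1)}$.
\end{itemize}
\end{theorem}

For small $\eps$ the transition occurs at $(2+o(1))\log m/\eps^2$ copies per batch. Just above it, the total sample
size is $BT=O(\log^2m/\eps^2)$. This is the order of the dimension-free bound in \cite{JHL26,GPSTW26}, where no limit
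is placed on the batch size. Previously, the critical size was known to be $O(\log m/\eps^2)$, and to be
$\Omega(\log m)$ at constant accuracy; see Section~\ref{sec:related}.

A coding analogy explains why a channel capacity appears. Take $m$ generic observables $U_j$ with eigenvalues $\pm1$,
and let the state be $(I\pm\eps U_j)/d$ for an unknown $j$. Someone who knew $j$ would see the sign through a binary
symmetric channel, once per copy. Generic observables are so incompatible that a measurement can examine only a few of
them in depth. To learn the sign, it must in effect decode $j$ from a single batch. This is decoding one of $m$
messages from $B$ channel uses, which succeeds with polynomially small probability when $\log m$ exceeds $B\kappa(\eps)$
by a constant factor.

The other direction states that no list of observables has a larger threshold, whatever its commutation relations. We
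look for one measurement that gives a positive advantage in every test of the form $f_j\ge a+\eps$ versus
$f_j\le a-\eps$. This is a convex problem. In its dual, a test and a pair of states are drawn from a prior, and the
test is revealed only after the measurement. If no measurement had an advantage, then each additional copy would carry
at least $\kappa(\eps)$ nats of new information about the test and its answer. These contain only about $\log m$ nats
in total, so this cannot continue beyond $\log m/\kappa(\eps)$ copies.

The same two arguments have the following consequences:
\begin{itemize}
\item \emph{Joint measurement}: The smallest worst-case error with which $m$ binary observables can be measured jointly
on $n$ copies is $(1+o(1))\sqrt{2\log m/n}$ for $\log m\ll n\le m^{o(1)}$.
\item \emph{Commuting versus noncommuting observables}: As $\eps\to1$, the ratio between the two worst-case sample
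complexities of shadow tomography is unbounded, even without a limit on the batch size.
\end{itemize}

We note two questions that are not settled here. For $\beta<1$ and $\eps$ bounded away from one, the upper and lower
exponents of $T^*$ do not match. Our results also do not decide whether $O(\log m/\eps^2)$ copies in total suffice, as
conjectured in \cite{GPSTW26}. Finally, the measurement behind \eqref{eq:above} is the solution of a convex program,
and we make no claim about its computational cost.

\subsection{Related work}\label{sec:related}

Aaronson \cite{Aar18} showed that $\mathrm{poly}(\log m,\log d,1/\eps)$ copies suffice for shadow tomography. The bound
was improved in \cite{BO21,COPW26}. Jeronimo--Huang--Liu \cite{JHL26} and Grewal--Pelecanos--Spilecki--Tang--Wright
\cite{GPSTW26} removed the dependence on $d$. The protocol of \cite{JHL26} measures batches of size
$O(\log m/\eps^2)$, and it is the closest precedent for our upper bound (see Section~\ref{sec:compare-upper}).

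On the converse side, Chen--Cotler--Huang--Li \cite{CCHL21} proved the nearly linear lower bound for $B=1$. For Pauli
observables, $B=2$ is enough \cite{HKP21}, and the finer tradeoffs are studied in \cite{CGY24}. For Weyl operators in
higher dimension, no constant batch size is enough \cite{KWM24,NTGK25}. Using these operators, Li \cite{Li26} showed
that a polylogarithmic sample size requires $B=\Omega(\log m)$ at constant accuracy. This is the closest precedent for
our lower bound (see Section~\ref{sec:compare-lower}).

Several ingredients of the proofs are borrowed. Obtaining tests and estimators from the dual of a two-point lower bound
is a known technique in functional estimation \cite{JN09,PW19}. The minimax theorem was applied to quantum state
discrimination in \cite{HW12} and to shadow tomography in \cite{JHL26,GPSTW26}. Choosing a number of copies at which
the mutual information grows slowly is familiar from information-theoretic de Finetti theorems \cite{BH13}. Hard
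instances built from random reflections appear in \cite{Aar18,CCHL21}, and uncertainty relations for random
measurements on one system appear in \cite{HLSW04}.

\subsection{Organization}

Section~\ref{sec:large} gives a nonasymptotic upper bound for batches above the critical size.
Section~\ref{sec:small} gives a nonasymptotic lower bound below it, followed by the two applications
(Sections~\ref{sec:joint} and~\ref{sec:commuting}). Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} and proves
the uncertainty relation. Elementary inequalities are proved in Appendix~\ref{app:tech}.

\section{Large batches}\label{sec:large}

The upper bound needs neither adaptivity nor any assumption on the dimension.

\begin{theorem}\label{thm:upper}
Let $\eps,\gamma,\delta\in(0,1)$ and suppose that
\begin{equation}\label{eq:Bcond}
(1-\gamma)\,B\,\kappa(\eps)\ge\log\frac{258\,m}{\gamma^2\eps}.
\end{equation}
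For any $m$ observables of norm at most one, there is a measurement on $B$ copies with the following property. From
\[
T=\Big\lceil 2^{11}\gamma^{-4}\log\frac{129\,m}{\gamma^2\eps\delta}\Big\rceil
\]
independent repetitions of it, one can compute estimates such that $\max_j|\hat f_j-f_j(\rho)|\le\eps$ with
probability at least $1-\delta$, for every $\rho$.
\end{theorem}

We first record two facts about the binary divergence, both proved in Appendix~\ref{app:tech}. Write $\EE_x$ for the
expectation over independent $\{\pm1\}$-valued random variables with mean $x$.

\begin{lemma}\label{lmm:kappa}
If $0\le y\le x\le1$ and $y<1$, then $\sqrt{\kappa(x)}\le\sqrt{\kappa(y)}+\sqrt{\kl(x\|y)}$. Furthermore,
$\kappa((1-\eta)\eps)\ge(1-2\sqrt{2\eta})\,\kappa(\eps)$ for all $\eta,\eps\in(0,1)$.
\end{lemma}

\begin{lemma}\label{lmm:score}
Let $\eps'>0$, $|a|+\eps'<1$ and $t\in\mathbb N$. There is a function $\varphi:\{\pm1\}^t\to(-1,1)$ such that for all
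$x^+\ge a+\eps'$ and $x^-\le a-\eps'$ in $[-1,1]$,
\[
\tfrac12\,\EE_{x^+}\log(1+\varphi)+\tfrac12\,\EE_{x^-}\log(1-\varphi)
\ \ge\ t\kappa(\eps')\big(1-4(t-1)\kappa(\eps')\big).
\]
\end{lemma}

Theorem~\ref{thm:upper} is reduced to a family of tests that must share one measurement. Given $\eps'$ and a pair
$i=(j,a)$, define the hypotheses
\[
\calS_i^+=\{\rho:f_j(\rho)\ge a+\eps'\},\qquad \calS_i^-=\{\rho:f_j(\rho)\le a-\eps'\}.
\]

\begin{proposition}\label{prop:tests}
Let $\eps',\gamma\in(0,1)$. Let $\calI$ be a finite nonempty set of pairs $i=(j,a)$ for which $|a|+\eps'<1$ and both
$\calS_i^+$ and $\calS_i^-$ are nonempty. Suppose that $\log(2|\calI|)\le(1-\frac{3\gamma}{4})B\kappa(\eps')$. Then
there is a measurement on $B$ copies with outcome $y\in\{\pm1\}^{\calI}$ such that
\[
\inf_{\rho\in\calS_i^+}\EE_\rho[y_i]-\sup_{\rho\in\calS_i^-}\EE_\rho[y_i]\ge\frac{\gamma^2}{16}
\qquad\forall i\in\calI .
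\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eps'=(1-\gamma^2/128)\eps$ and $h=2(\eps-\eps')$. Lemma~\ref{lmm:kappa} gives
$\kappa(\eps')\ge(1-\frac\gamma4)\kappa(\eps)$. Consider the pairs $(j,a)$ with $j\le m$, $a\in h\mathbb Z$ and
$|a|<1-\eps'$. Their number is at most $m(2/h+1)\le129m/(\gamma^2\eps)$. We will give each pair an answer in $\{+,-\}$
such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:answers}
\text{every answer $+$ satisfies } f_j(\rho)>a-\eps',\quad\text{and every answer $-$ satisfies } f_j(\rho)<a+\eps'.
\end{equation}
If one of the two hypotheses of a pair is empty, a constant answer does this. Let $\calI$ consist of the remaining
pairs, and assume that it is nonempty, since otherwise no measurement is needed. By \eqref{eq:Bcond},
\[
\log(2|\calI|)\le(1-\gamma)B\kappa(\eps)\le(1-\tfrac{3\gamma}4)(1-\tfrac\gamma4)B\kappa(\eps)
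\le(1-\tfrac{3\gamma}4)B\kappa(\eps').
\]
Repeat the measurement of Proposition~\ref{prop:tests} $T$ times, and answer $i$ by comparing the average of $y_i$
with the midpoint of the gap. By Hoeffding's inequality, a given answer violates \eqref{eq:answers} with probability at
most $\exp(-\frac T2(\frac{\gamma^2}{32})^2)=\exp(-2^{-11}\gamma^4T)$. The union bound yields \eqref{eq:answers}.

Let $C_j$ be the set of $v\in[-1,1]$ that satisfy the inequalities in \eqref{eq:answers} for the index $j$, with $v$ in
place of $f_j(\rho)$. This set has diameter at most $2\eps$. Indeed, suppose that $v,v'\in C_j$ and
$v'-v>2\eps=2\eps'+h$. Then the open interval $(v+\eps',v'-\eps')$ contains a point $a\in h\mathbb Z$, and
$|a|<1-\eps'$. The answer $+$ to $(j,a)$ excludes $v$, and the answer $-$ excludes $v'$, a contradiction. On the event
\eqref{eq:answers} we have $f_j(\rho)\in C_j$, so $\hat f_j=\frac12(\inf C_j+\sup C_j)$ has error at most $\eps$.
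\end{proof}

It remains to prove Proposition~\ref{prop:tests}. Its dual is a Bayesian problem, which is handled by the next result.
For a distribution $P$ and a function $c$, we write $Pc$ for the expectation of $c$ under $P$.

\begin{proposition}\label{prop:bayes}
Let $\theta$ be a random variable with finitely many values, each associated with a state $\rho_\theta$. Let $Z$ be a
function of $\theta$ with at most $R$ values, and let $B,t\in\mathbb N$. There is a measurement on
$\rho_\theta^{\otimes B}$, with outcome $\hat\theta$ in the range of $\theta$, for which the following holds. For each
$z$, choose any measurement on $t$ copies and any strictly positive function $c_z$ of its outcome. Let $P^z_\theta$ be
the law of that outcome under $\rho_\theta^{\otimes t}$. Then
\begin{equation}\label{eq:bayes}
\EE\big[P^Z_{\hat\theta}\,c_Z\big]-1\ \ge\ \EE\big[P^Z_\theta\log c_Z\big]-\frac{\log R}{\lfloor B/t\rfloor+1}.
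\end{equation}
\end{proposition}

\begin{proof}
For positive semidefinite operators, let $D(A\|A')=\tr A(\log A-\log A')$. We use two standard facts. First, $D$ does
not increase under quantum channels, whether or not its arguments are normalized. Second, the logarithm is operator
monotone and operator concave. In particular, for positive definite $\sigma$ and $A$,
\begin{equation}\label{eq:tangent}
\log A-\log\sigma\preceq L_\sigma(A)-I,\qquad
L_\sigma(A)\eqdef\int_0^\infty(\sigma+u)^{-1}A(\sigma+u)^{-1}du,
\end{equation}
because $L_\sigma$ is the derivative of the logarithm at $\sigma$ and $L_\sigma(\sigma)=I$.

Let $\pi$ be the law of $\theta$, which we may take to be strictly positive. For $k\ge0$ define
\[
\sigma_k=\EE[\rho_\theta^{\otimes k}],\qquad \tau_k^z=\EE[\rho_\theta^{\otimes k}\mid Z=z],\qquad
\chi_k=\sum_z\PP[Z=z]\,D(\tau^z_k\|\sigma_k).
\]
We have $\chi_0=0$. Since $\sigma_k\succeq\PP[Z=z]\tau_k^z$, we also have $\chi_k\le H(Z)\le\log R$ for every $k$.
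Hence some $k\in\{0,t,\ldots,t\lfloor B/t\rfloor\}$ satisfies
\begin{equation}\label{eq:increment}
\chi_{k+t}-\chi_k\le\frac{\log R}{\lfloor B/t\rfloor+1}.
\end{equation}
Fix this $k$, and restrict all operators on $k$ copies to the support of $\sigma_k$. The operators
\begin{equation}\label{eq:pgm}
M_\theta\eqdef L_{\sigma_k}\big(\pi_\theta\,\rho_\theta^{\otimes k}\big)
\end{equation}
are positive semidefinite and sum to the identity. Extend them arbitrarily to a measurement on the whole space, apply
it to the first $k\le B$ copies, and call the outcome $\hat\theta$. This measurement does not depend on the later
choices of $P^z$ and $c_z$.

Fix $z$ and omit it from the notation. For an outcome $x$ of the $t$-copy measurement, let
\[
\tau_{k,x}=\EE[P_\theta(x)\rho_\theta^{\otimes k}\mid Z=z],\qquad
\sigma_{k,x}=\EE[P_\theta(x)\rho_\theta^{\otimes k}],\qquad
A=\sum_xc(x)\sigma_{k,x}=\EE[(P_\theta c)\,\rho_\theta^{\otimes k}].
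\]
As $c>0$, the operator $A$ has the same support as $\sigma_k$. Measuring the last $t$ copies, and then discarding the
outcome, we obtain
\begin{align*}
D(\tau_{k+t}\|\sigma_{k+t})&\ge\sum_xD(\tau_{k,x}\|\sigma_{k,x})
=\sum_xD\big(\tau_{k,x}\|c(x)\sigma_{k,x}\big)+\EE[P_\theta\log c\mid Z=z]\\
&\ge D(\tau_k\|A)+\EE[P_\theta\log c\mid Z=z].
\end{align*}
By \eqref{eq:tangent} and the identity $L_{\sigma_k}(A)=\sum_\theta(P_\theta c)M_\theta$,
\[
D(\tau_k\|A)-D(\tau_k\|\sigma_k)=-\tr\tau_k(\log A-\log\sigma_k)\ge1-\EE[P_{\hat\theta}\,c\mid Z=z].
\]
Add the last two displays, average over $z$, and use \eqref{eq:increment}. This gives \eqref{eq:bayes}.
\end{proof}

We will use the following case of Ky Fan's minimax theorem \cite[Theorem 2]{Fan53}. If $\mathcal X$ is a compact convex
subset of a finite-dimensional space, $\mathcal Y$ is a convex set, and $F:\mathcal X\times\mathcal Y\to\mathbb R$ is
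affine in each argument, then $\max_{\mathcal X}\inf_{\mathcal Y}F=\inf_{\mathcal Y}\max_{\mathcal X}F$.

\begin{proof}[Proof of Proposition~\ref{prop:tests}]
Let $\mathcal X$ be the set of measurements on $B$ copies with outcomes in $\{\pm1\}^{\calI}$. Let $\mathcal Y$ be the
set of finitely supported distributions on triples $(i,\rho^+,\rho^-)$ with $i\in\calI$ and $\rho^\pm\in\calS_i^\pm$.
Define
\[
F(M,\mu)=\tfrac12\,\EE_{(i,\rho^+,\rho^-)\sim\mu}\big[\EE_{\rho^+}[y_i]-\EE_{\rho^-}[y_i]\big].
\]
By the minimax theorem, it is enough to find, for each $\mu$, a measurement $M$ with $F(M,\mu)\ge\gamma^2/32$.

Draw $(i,\rho^+,\rho^-)\sim\mu$ and an independent uniform sign $s$. Set $\theta=(i,\rho^+,\rho^-,s)$,
$\rho_\theta=\rho^s$ and $Z=(i,s)$, so that $R=2|\calI|$. Let $\kappa_0=\kappa(\eps')$ and
$t=\lceil\gamma/(16\kappa_0)\rceil$. Then $t\kappa_0\ge\gamma/16$ and $4(t-1)\kappa_0\le\gamma/4$. For $i=(j,a)$, let
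$\varphi_i$ be given by Lemma~\ref{lmm:score}. To $z=(i,s)$ we associate the binary measurement $\{(I\pm O_j)/2\}$ on
each of $t$ copies, and the function $c_z=1+s\varphi_i$.

Let $\hat\theta$ be the outcome from Proposition~\ref{prop:bayes}. For every $i=(j,a)\in\calI$, output a random sign
$y_i$ with mean $\EE_{f_j(\rho_{\hat\theta})}[\varphi_i]$. This defines a measurement $M\in\mathcal X$, and the left
side of \eqref{eq:bayes} equals $\EE[s\,y_i]=F(M,\mu)$. Bounding the right side by Lemma~\ref{lmm:score},
\[
F(M,\mu)\ge t\kappa_0\Big(1-\frac\gamma4\Big)-\frac{t\log(2|\calI|)}{B}\ge\frac{\gamma\,t\kappa_0}{2}
\ge\frac{\gamma^2}{32}.\qedhere
\]
\end{proof}

\subsection{Comparison to Jeronimo--Huang--Liu \cite{JHL26}}\label{sec:compare-upper}

The measurement \eqref{eq:pgm} is not new. It is the integral form of the pretty good measurement \cite{BT23}, and it
results from applying the averaged recovery map of \cite{JRSWW18,SBT17} to a classical label. Likewise,
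\eqref{eq:bayes} can be deduced from the recoverability bound in \cite{SBT17}; we gave a direct proof because it is
short. The authors of \cite{JHL26} use this recovery measurement and the minimax theorem to construct, from $n$ copies,
an estimator whose bias is $O(\sqrt{\log m/n})$ for every observable. They then average and iteratively refine it.

Our argument differs in the problem that is dualized. We ask only for a positive gap between $\calS_i^+$ and
$\calS_i^-$, wherever that gap happens to lie. This lets us choose the $c_z$ to be likelihood ratios. The information
gained per copy is then a Jensen--Shannon divergence, whose smallest value over the centers $a$ is exactly
$\kappa(\eps')$. As a result, the constant is sharp at every accuracy. Grouping the additional copies into blocks of
size $t$ makes the gap independent of $\eps$, so no refinement stage is needed.

\section{Small batches}\label{sec:small}

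The lower bound is expressed in terms of
\begin{equation}\label{eq:E}
E(m,B,\eps)\eqdef\min_{u\in[0,1]}\Big\{B\,\kl(u\|\eps)+\big(\log m-B\kappa(u)\big)_+\Big\}.
\end{equation}
This is $B$ times the strong converse exponent of the binary symmetric channel at rate $\frac1B\log m$
\cite{Ari73,DK79}, although we will not need that interpretation.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. For all $m\ge2$ and $B\ge1$, there exist $m$
observables of norm one, in a dimension $d\le C(mB)^6$ that is a power of two, such that for every $\eps\in(0,1)$, any
$(B,T)$-protocol satisfying \eqref{eq:goal} has
\begin{equation}\label{eq:lower}
T\ge\frac{c\,e^{E(m,B,\eps)}}{B\log^2(mB)} .
\end{equation}
\end{theorem}

The exponent is evaluated in the next lemma, proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lmm:E}
The function $E(m,B,\eps)$ is continuous in $\eps\in(0,1)$, and
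\[
\big(\sqrt{\log m}-\sqrt{B\kappa(\eps)}\big)_+^2\le E(m,B,\eps)\le\log m .
\]
If $B\le\log_2m$, then $E(m,B,\eps)=\log m-B\log(1+\eps)$.
\end{lemma}

We make two comments on Theorem~\ref{thm:lower}.
\begin{enumerate}
\item The proof uses only that each $\hat f_j$ is separately within $\eps$ of $f_j$ with probability $\frac23$. The
obstruction therefore has nothing to do with a union bound over the observables.
\item Suppose that $1/\eps\le\mathrm{polylog}(m)$. By Theorem~\ref{thm:upper} with $\gamma=1/\log m$, a polylogarithmic
sample size is achievable once $B\kappa(\eps)\ge\log m+O(\log\log m)$. By Theorem~\ref{thm:lower}, it requires
$B\kappa(\eps)\ge\log m-O(\sqrt{\log m\log\log m})$. This bounds the width of the transition.
\end{enumerate}

The hard observables are traceless Hermitian unitaries $U_1,\ldots,U_m$. Denote their sample means on a batch by
\[
S_j=\frac1B\sum_{b=1}^BU_j^{(b)},
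\]
where $U_j^{(b)}$ acts on the $b$th copy. The spectrum of $S_j$ is $\calV=\{-1,-1+\frac2B,\ldots,1\}$. For a state
$\omega$ on $(\mathbb C^d)^{\otimes B}$, let $Q_j^\omega$ be the law of $S_j$ in $\omega$. When $\omega$ is maximally
mixed, this is the law $q$ of the mean of $B$ fair signs. The following uncertainty relation says that no state, however
entangled, can move many of these laws away from $q$. It is proved in Section~\ref{sec:pf-ur}.

\begin{proposition}\label{prop:ur}
There is an absolute constant $C_0$ such that for all $m,B\ge1$ and all even $d\ge C_0(mB)^6$, there exist traceless
Hermitian unitaries $U_1,\ldots,U_m$ on $\mathbb C^d$ with
\begin{equation}\label{eq:ur}
\sum_{j=1}^mD(Q_j^\omega\|q)\le B\log d+4\qquad\text{for every state $\omega$ on }(\mathbb C^d)^{\otimes B}.
\end{equation}
\end{proposition}

For the rest of this section, let $d$ be the smallest admissible power of two, fix such $U_j$, and define
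\[
\rho_0=\frac Id,\qquad\rho_{j,s}=\frac{I+s\eps U_j}{d},\quad j\le m,\ s\in\{\pm1\}.
\]
Note that $\tr(U_j\rho_{j,s})=s\eps$. We write $H^2(P,Q)=\sum_y(\sqrt{P(y)}-\sqrt{Q(y)})^2$, and recall that
$\TV^2\le H^2\le D$. We first bound what one batch can reveal.

\begin{proposition}\label{prop:onebatch}
Let $\eps\in(0,1)$. For any measurement on $B$ copies, let $P_0$ and $P_{j,s}$ be the laws of its outcome under
$\rho_0^{\otimes B}$ and $\rho_{j,s}^{\otimes B}$. Then for both signs $s$,
\[
\frac1m\sum_{j=1}^mH^2(P_{j,s},P_0)\le(B\log d+6)\,e^{-E(m,B,\eps)} .
\]
\end{proposition}

\begin{proof}
Write $E=E(m,B,\eps)$. If $B\kappa(\eps)\ge\log m$, then $E=0$ and the claim is trivial, so assume otherwise. Replacing
every $U_j$ by $-U_j$ preserves \eqref{eq:ur}, so we may take $s=1$. We have
$\rho_{j,1}^{\otimes B}=d^{-B}\lambda(S_j)$, where
\[
\lambda(v)=(1+\eps)^{B(1+v)/2}(1-\eps)^{B(1-v)/2}=\exp\big\{B\kappa(v)-B\,\kl(v\|\eps)\big\}
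\]
is increasing in $v$. The distribution $p=\lambda q$ is the law of the mean of $B$ independent signs with mean $\eps$.

Let $\{M_y\}$ be the measurement, with zero elements removed, and let $\omega_y=M_y/\tr M_y$. Then
$P_0(y)=d^{-B}\tr M_y$ and $\sum_yP_0(y)\omega_y=d^{-B}I$. Consequently,
\begin{equation}\label{eq:avgQ}
\sum_yP_0(y)\,Q_j^{\omega_y}=q .
\end{equation}
The likelihood ratio is
\[
\frac{P_{j,1}(y)}{P_0(y)}=\tr\big(\omega_y\lambda(S_j)\big)=\sum_{v\in\calV}p(v)\,\frac{Q_j^{\omega_y}(v)}{q(v)} .
\]
Since $r\mapsto(\sqrt r-1)^2$ is convex, Jensen's inequality gives
\[
H^2(P_{j,1},P_0)\le\sum_yP_0(y)\sum_{v\in\calV}\lambda(v)\Big(\sqrt{Q_j^{\omega_y}(v)}-\sqrt{q(v)}\Big)^2 .
\]
Split the inner sum at a level $u\in[\eps,1]$. For $v\le u$, use $\lambda(v)\le\lambda(u)$, $H^2\le D$ and
\eqref{eq:ur}. For $v>u$, use $(\sqrt Q-\sqrt q)^2\le Q+q$ and \eqref{eq:avgQ}. We get
\begin{equation}\label{eq:split}
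\frac1m\sum_{j=1}^mH^2(P_{j,1},P_0)\le(B\log d+4)\,\frac{\lambda(u)}{m}+2\sum_{v>u}p(v).
\end{equation}
If $B\log2\ge\log m$, choose $u>\eps$ with $B\kappa(u)=\log m$. Then $\lambda(u)/m=e^{-B\,\kl(u\|\eps)}\le e^{-E}$, and
the Chernoff bound gives $\sum_{v>u}p(v)\le e^{-B\,\kl(u\|\eps)}\le e^{-E}$. Otherwise choose $u=1$. The last sum in
\eqref{eq:split} is then empty, and $\lambda(1)/m=\exp\{-B\,\kl(1\|\eps)-\log m+B\kappa(1)\}\le e^{-E}$.
\end{proof}

To pass to adaptive protocols we use the chain rule for the Kullback--Leibler divergence, together with the following
comparison, proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lmm:klh}
For distributions $P,P'$ on a finite set and $\zeta\in(0,1)$,
\[
D\big(P\,\big\|\,(1-\zeta)P'+\zeta P\big)\le\Big(2+\log\frac1\zeta\Big)H^2(P',P).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $O_j=U_j$ and a protocol satisfying \eqref{eq:goal}. Fix $\eps_1\in(\eps,1)$, and define the states $\rho_{j,s}$
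with $\eps_1$ in place of $\eps$. Let $\mathbf P_0$ and $\mathbf P_{j,s}$ be the laws of the whole transcript. Under
$\rho_{j,s}$, the sign of $\hat f_j$ equals $s$ with probability at least $\frac23$. Hence
$\TV(\mathbf P_{j,1},\mathbf P_{j,-1})\ge\frac13$ for every $j$.

Let $\zeta=\frac1{50T}$. Let $\mathbf P'_{j,s}$ be the law of the transcript when each batch
$\rho_{j,s}^{\otimes B}$ is independently replaced by $\rho_0^{\otimes B}$ with probability $\zeta$. Then
$\TV(\mathbf P'_{j,s},\mathbf P_{j,s})\le\frac1{50}$, so $\TV(\mathbf P'_{j,1},\mathbf P'_{j,-1})\ge\frac14$. By
Pinsker's inequality and the triangle inequality,
\begin{equation}\label{eq:pinsker}
\sum_{s=\pm1}D(\mathbf P_0\|\mathbf P'_{j,s})\ge\Big(\sum_{s=\pm1}\TV(\mathbf P_0,\mathbf P'_{j,s})\Big)^2
\ge\frac1{16}.
\end{equation}
By the chain rule, $D(\mathbf P_0\|\mathbf P'_{j,s})$ is a sum over the $T$ rounds of the expected value of
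$D(P_0\|(1-\zeta)P_{j,s}+\zeta P_0)$. Here $P_0$ and $P_{j,s}$ are the outcome laws for the measurement chosen in that
round. The expectation is over the earlier outcomes under $\mathbf P_0$, which does not depend on $j$. We may therefore
average over $j$ inside it. Lemma~\ref{lmm:klh}, Proposition~\ref{prop:onebatch} and \eqref{eq:pinsker} yield
\[
2T\,\big(2+\log(50T)\big)(B\log d+6)\,e^{-E(m,B,\eps_1)}\ge\frac1{16}.
\]
Let $\eps_1\downarrow\eps$. If $T\le m$, then both $2+\log(50T)$ and $\log d$ are $O(\log(mB))$, and \eqref{eq:lower}
follows. If $T>m$, then \eqref{eq:lower} follows from $E\le\log m$.
\end{proof}

\subsection{Comparison to Li \cite{Li26}}\label{sec:compare-lower}

The lower bound in \cite[Appendix I.2]{Li26} expands the $B$th tensor power of a perturbed state into products of Weyl
operators and bounds the terms one by one. The resulting estimate is exponential in $B\eps$. As observed there, it gives
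the correct order $\log m$ at constant accuracy but loses a power of $1/\eps$ at finer accuracy.

Proposition~\ref{prop:ur} avoids this expansion by controlling the whole law of each sample mean. The splitting in
\eqref{eq:split} then discards the values at which the likelihood ratio is atypically large. What remains is the
probability of correct decoding for a classical channel, which has the correct dependence on $\eps$, including the
constant.

\subsection{Application: Joint measurement}\label{sec:joint}

An observable $O_j$ defines the binary measurement $\{(I\pm O_j)/2\}$. Several such measurements are $n$-compatible if
they are the marginals of one measurement on $n$ copies \cite{CHRST16}. Any $n$ of them are $n$-compatible. For larger
$m$, define the worst-case error of the best approximation,
\[
b^*(m,n)\eqdef\sup_{d}\ \sup_{O_1,\ldots,O_m}\ \inf_M\ \sup_{\rho,\,j}\ \big|\EE_\rho[y_j]-f_j(\rho)\big|,
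\]
where $M$ ranges over the measurements on $n$ copies with outcome $y\in\{\pm1\}^m$. The bias bound of \cite{JHL26}
shows that $b^*=O(\sqrt{\log m/n})$. The next result identifies the constant and shows that it is optimal.

\begin{corollary}\label{cor:joint}
For all $m$ and $n$, $b^*(m,n)\le\sqrt{2\log(2m)/(n+1)}$. If $m\to\infty$, $n/\log m\to\infty$ and $\log n=o(\log m)$,
then
\[
b^*(m,n)=(1+o(1))\sqrt{\frac{2\log m}{n}} .
\]
\end{corollary}

\begin{proof}
By the minimax theorem, it suffices for the upper bound to fix a finitely supported prior on $\theta=(\rho,j,s)$, with
$s\in\{\pm1\}$, and find a measurement for which $\EE[s(y_j-f_j(\rho))]$ is at most the stated bound. Apply
Proposition~\ref{prop:bayes} with $Z=(j,s)$, $B=n$ and $t=1$, associating to $z=(j,s)$ the binary measurement of $O_j$.
For each $l\le m$, output a sign $y_l$ with mean $f_l(\rho_{\hat\theta})$. Let $x_z=\EE[f_j(\rho)\mid Z=z]$ and
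$x'_z=\EE[y_j\mid Z=z]$. Since $\kl(x\|x')=\sup_{c>0}\{\EE_x\log c+1-\EE_{x'}c\}$, optimizing \eqref{eq:bayes} over the
$c_z$ gives $\EE[\kl(x_Z\|x'_Z)]\le\log(2m)/(n+1)$. Pinsker's inequality $\kl(x\|x')\ge(x-x')^2/2$ and Jensen's
inequality give the upper bound.

For the converse, fix $\beta<1$ and choose $\eps$ with $n\kappa(\eps)=\beta\log m$. Then
$\eps=(1+o(1))\sqrt{2\beta\log m/n}=m^{-o(1)}$. Take the observables $U_j$ with $B=n$. By
Proposition~\ref{prop:onebatch} and Lemma~\ref{lmm:E}, for every measurement there is some $j$ with
\[
\TV(P_{j,1},P_{j,-1})\le m^{-(1-\sqrt\beta)^2/2+o(1)}=o(\eps).
\]
The means of $y_j$ under $\rho_{j,1}$ and $\rho_{j,-1}$ thus differ by $o(\eps)$, while the values of $f_j$ differ by
$2\eps$. Hence $b^*\ge(1-o(1))\eps$. Finally let $\beta\uparrow1$.
\end{proof}

\subsection{Application: Commuting versus noncommuting observables}\label{sec:commuting}

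Let $N^*(m,\eps)=\min\{N:T^*(m,N,\eps)=1\}$ be the sample complexity of shadow tomography with unrestricted
measurements. Let $N^*_{\rm c}(m,\eps)$ be the same quantity for lists of commuting observables. Grewal et al.\
\cite{GPSTW26} ask whether noncommutativity can cost more than a constant factor. It can when the accuracy is low. This
says nothing about the ratio for $\eps$ bounded away from one.

\begin{corollary}\label{cor:commuting}
Uniformly over $\eps\in(\frac12,1)$, as $m\to\infty$,
\[
N^*(m,\eps)\ge(1-o(1))\log_2m,\qquad\text{whereas}\qquad
N^*_{\rm c}(m,\eps)\le\bigg\lceil\frac{2\log(3m)}{\log\frac1{4\eps(1-\eps)}}\bigg\rceil .
\]
In particular, $N^*_{\rm c}(m,\eps)=1$ when $1-\eps\le(6m)^{-2}$.
\end{corollary}

\begin{proof}
If $N\le\beta\log_2m$ for a fixed $\beta<1$, then $E(m,N,\eps)\ge(1-\beta)\log m$ by Lemma~\ref{lmm:E}. For large $m$,
Theorem~\ref{thm:lower} then rules out $T=1$.

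For commuting observables, measure each copy in a common eigenbasis, and round each eigenvalue to a random sign with
the same mean. Let $\hat f_j$ be $1-\eps$ times the majority of the $N$ signs obtained for $O_j$, with ties broken
arbitrarily. The error exceeds $\eps$ only if $|f_j|>2\eps-1$ and the majority differs from the sign of $f_j$. By the
Chernoff bound, this has probability at most $(4\eps(1-\eps))^{N/2}$. A union bound over $j$ finishes the proof.
\end{proof}

\section{Additional proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The assumptions give $B\kappa(\eps)=\beta\log m+O(1)$ and $B=m^{o(1)}$.

Suppose that $\beta>1$, and fix $\gamma\in(0,1)$ with $(1-\gamma)\beta>1$. Then \eqref{eq:Bcond} holds for large $m$,
and Theorem~\ref{thm:upper} with $\delta=\frac13$ gives \eqref{eq:above}.

Suppose that $\beta\le1$, and fix any $\gamma\in(0,1)$. Divide the observables into groups of size at most
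\[
m'=\Big\lfloor\frac{\gamma^2\eps}{258}\,e^{(1-\gamma)B\kappa(\eps)}\Big\rfloor=m^{(1-\gamma)\beta-o(1)} .
\]
Condition \eqref{eq:Bcond} holds with $m'$ in place of $m$. Applying Theorem~\ref{thm:upper} to each group with
$\delta=\frac1{3m}$ takes $\lceil m/m'\rceil\cdot O_\gamma(\log m)$ rounds in total. Since $\gamma$ is arbitrary, the
upper bound in \eqref{eq:below} follows. The lower bound follows from Theorem~\ref{thm:lower} and Lemma~\ref{lmm:E}.

Finally, suppose that $\eps\to1$ and $\beta<1$. Then $B=(\beta+o(1))\log_2m$, so the last statement of
Lemma~\ref{lmm:E} gives $E(m,B,\eps)=(1-\beta-o(1))\log m$. Theorem~\ref{thm:lower} now matches the upper bound. For
$\beta=1$ the two sides of \eqref{eq:below} already agree.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ur}}\label{sec:pf-ur}

We use two results on random matrices.
\begin{itemize}
\item \cite[Lemma 3.4]{Tro12} If $X_1,\ldots,X_m$ are independent bounded random Hermitian matrices, then
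\begin{equation}\label{eq:tropp}
\EE\tr\exp\Big(\sum_jX_j\Big)\le\tr\exp\Big(\sum_j\log\EE e^{X_j}\Big).
\end{equation}
\item \cite[Corollary 17]{MM13} Let $V_1,\ldots,V_m$ be independent Haar unitaries on $\mathbb C^d$. Let $F$ be a real
function of them that is $L$-Lipschitz for the metric $(\sum_j\|V_j-V_j'\|_{\rm HS}^2)^{1/2}$. Then, for an absolute
constant $c_0>0$ and all $x>0$,
\begin{equation}\label{eq:meckes}
\PP[F\ge\EE F+x]\le\exp(-c_0\,d\,x^2/L^2).
\end{equation}
\end{itemize}

\begin{proof}
Let $J$ be the diagonal matrix with $d/2$ entries $1$ and $d/2$ entries $-1$. Let $U_j=V_jJV_j^*$, where the $V_j$ are
independent Haar unitaries. We show that \eqref{eq:ur} holds with positive probability. Throughout, $C_0\ge16$.

\paragraph{Moments of one observable.}
Let $1\le r\le B$. By Schur--Weyl duality and Schur's lemma, $\EE[U_j^{\otimes r}]$ acts as the scalar
$s_\nu(J)/s_\nu(I)$ on the isotypic component indexed by a partition $\nu$ of $r$, where $s_\nu$ is the Schur
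polynomial. Let $\chi^\nu$ be the corresponding character of the symmetric group $\mathfrak S_r$, and let $n_\nu$ be
its degree. The Frobenius and hook-content formulas \cite[Chapter I]{Mac95} state that
\[
s_\nu(J)=\frac1{r!}\sum_{w\in\mathfrak S_r}\chi^\nu(w)\prod_{\text{cycles $\xi$ of }w}\tr J^{|\xi|},
\qquad
s_\nu(I)=\frac{n_\nu}{r!}\prod_{(k,l)\in\nu}(d+l-k).
\]
The product over cycles vanishes unless every cycle has even length, and so it is at most $d^{r/2}$. Thus
$|s_\nu(J)|\le n_\nu d^{r/2}$. Since $r\le d/2$, we also have $s_\nu(I)\ge n_\nu(d/2)^r/r!$. Therefore
$\|\EE[U_j^{\otimes r}]\|\le r!\,(2/\sqrt d)^r$. For every $x\in\{\pm1\}^B$ it follows that
\[
\Big\|\EE\bigotimes_{b=1}^B(I+x_bU_j)-I\Big\|\le\sum_{r=1}^B\binom Br r!\Big(\frac2{\sqrt d}\Big)^r
\le\sum_{r\ge1}\Big(\frac{2B}{\sqrt d}\Big)^r\le\frac{4B}{\sqrt d}\le\frac1m .
\]
For $g:\calV\to\mathbb R$, we have
$e^{g(S_j)}=2^{-B}\sum_xe^{g(\bar x)}\bigotimes_b(I+x_bU_j)$, where $\bar x$ is the mean of the coordinates of $x$.
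Hence
\begin{equation}\label{eq:mgf}
\EE\,e^{g(S_j)}\preceq\Big(1+\frac1m\Big)(qe^{g})\,I .
\end{equation}

\paragraph{One family of test functions.}
Let $G=4mB$. For $\mathbf g=(g_1,\ldots,g_m)$ with $g_j:\calV\to[-G,G]$, define the largest eigenvalue
\[
F_{\mathbf g}=\lambda_{\max}\Big(\sum_{j=1}^m\big(g_j(S_j)-\log(qe^{g_j})\,I\big)\Big).
\]
By Jensen's inequality, \eqref{eq:tropp} and \eqref{eq:mgf},
\[
\EE F_{\mathbf g}\le\log\big(d^B(1+\tfrac1m)^m\big)\le B\log d+1 .
\]
The operator $g_j(S_j)$ is the conjugate by $V_j^{\otimes B}$ of a fixed matrix of norm at most $G$. Replacing $V_j$ by
$V_j'$ therefore changes it by at most $2GB\|V_j-V_j'\|$ in operator norm. So $F_{\mathbf g}$ is
$2GB\sqrt m$-Lipschitz, and \eqref{eq:meckes} gives
\[
\PP[F_{\mathbf g}\ge B\log d+2]\le\exp\Big(-\frac{c_0d}{64\,m^3B^4}\Big).
\]

\paragraph{All test functions.}
Let $\calG$ be the set of families $\mathbf g$ with values in $\frac1m\mathbb Z\cap[-G,G]$. Then
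$\log|\calG|\le m(B+1)\log(9m^2B)\le18m^3B^2$. If $C_0>64\cdot18/c_0$, the union bound shows that there is a choice of
$V_1,\ldots,V_m$ for which
\begin{equation}\label{eq:allg}
F_{\mathbf g}\le B\log d+2\qquad\forall\mathbf g\in\calG .
\end{equation}
Fix this choice and any state $\omega$. Let $r_j=Q_j^\omega/q$, which is at most $2^B$. Let $g_j$ be
$\log(r_j+\frac1m)$, rounded up to a multiple of $\frac1m$. Then $-\log m\le g_j\le B+2$, so $\mathbf g\in\calG$.
Moreover,
\[
\tr\big(\omega\,g_j(S_j)\big)=Q_j^\omega g_j\ge D(Q_j^\omega\|q),\qquad
\log(qe^{g_j})\le\frac1m+\log\Big(1+\frac1m\Big)\le\frac2m .
\]
Summing over $j$ and using \eqref{eq:allg}, we obtain $\sum_jD(Q_j^\omega\|q)\le F_{\mathbf g}+2\le B\log d+4$.
\end{proof}

\appendix

\section{Proof of technical results}\label{app:tech}

We repeatedly use the identities $\kappa'(y)=\operatorname{artanh}y$, $\kappa''(y)=1/(1-y^2)$ and
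\begin{equation}\label{eq:bregman}
\kl(x\|y)=\kappa(x)-\kappa(y)-\kappa'(y)(x-y),\qquad|y|<1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lmm:kappa}]
On $[y,x)$ we have $\kappa''\ge1/(1-y^2)$, so $x-y\le\sqrt{2(1-y^2)\,\kl(x\|y)}$. The inequality $w\le\sinh w$ for
$w\ge0$ gives $\kappa'(y)\le y/\sqrt{1-y^2}$. Together with $y^2\le2\kappa(y)$, these imply
$\kappa'(y)(x-y)\le2\sqrt{\kappa(y)\,\kl(x\|y)}$. The first claim now follows from \eqref{eq:bregman}.

For the second, take $x=\eps$ and $y=(1-\eta)\eps$. Then $1-y^2\ge\eta$. Bounding the divergence by the
$\chi^2$-divergence,
\[
\kl(x\|y)\le\frac{(x-y)^2}{1-y^2}\le\eta\eps^2\le2\eta\,\kappa(\eps).
\]
The first claim gives $\sqrt{\kappa(y)}\ge(1-\sqrt{2\eta})_+\sqrt{\kappa(\eps)}$, and we square this.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:score}]
Write $\kappa_0=\kappa(\eps')$. If $2(t-1)\kappa_0>1$, the claimed bound is negative and $\varphi=0$ suffices. Assume
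otherwise. For $0\le\eta\le\eps'$, define
\[
I_1(\eta)=\frac{\kl(a+\eta\|a)+\kl(a-\eta\|a)}2=\int_0^\eta(\eta-v)\,\frac{\kappa''(a+v)+\kappa''(a-v)}2\,dv .
\]
The function $\kappa''$ is convex and even, so the fraction in the integrand is at least $\kappa''(v)$ and at least
$\kappa''(a)$. Thus $I_1(\eta)\ge\kappa(\eta)$ and $I_1(\eta)\ge\frac{\eta^2}{2(1-a^2)}$. By continuity, we can choose
$\eta\in(0,\eps']$ with $I_1(\eta)=\kappa_0$. Then $r\eqdef\eta^2/(1-a^2)\le2\kappa_0$.

Let $P_+$, $P_-$ and $P_\circ$ be the laws of $t$ independent signs with means $a+\eta$, $a-\eta$ and $a$. Let
$\bar P=\frac12(P_++P_-)$, and define $\varphi$ by $1\pm\varphi=P_\pm/\bar P$. All these laws have full support, so
$|\varphi|<1$. Since $\varphi$ is increasing in each coordinate, the left side in the lemma is at least its value at
$x^\pm=a\pm\eta$. That value is
\[
\tfrac12D(P_+\|\bar P)+\tfrac12D(P_-\|\bar P)=tI_1(\eta)-D(\bar P\|P_\circ).
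\]
Finally, using $(t-1)r\le1$,
\[
D(\bar P\|P_\circ)\le\chi^2(\bar P\|P_\circ)=\sum_{l\ge2,\ l\text{ even}}\binom tl r^l
\le t(t-1)r^2(\cosh1-1)\le4t(t-1)\kappa_0^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:E}]
The objective in \eqref{eq:E} is jointly continuous in $(u,\eps)\in[0,1]\times(0,1)$, so $E$ is continuous. Taking
$u=\eps$ gives $E\le\log m$. The objective at any $u<\eps$ is at least its value at $\eps$, so we may assume
$u\ge\eps$. Let $\ell=\sqrt{\log m}$, $b=\sqrt{B\kappa(\eps)}$ and $x=\sqrt{B\,\kl(u\|\eps)}$. By
Lemma~\ref{lmm:kappa}, the objective is at least $x^2+(\ell^2-(b+x)^2)_+$. If $b+x\ge\ell$, this is at least
$(\ell-b)_+^2$. Otherwise it equals $\ell^2-b^2-2bx\ge(\ell-b)^2$.

If $B\le\log_2m$, the positive part in \eqref{eq:E} can be dropped. By \eqref{eq:bregman}, the objective is then
$\log m-B\kappa(\eps)-B\kappa'(\eps)(u-\eps)$. It is smallest at $u=1$, where it equals $\log m-B\log(1+\eps)$.
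\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:klh}]
We first show that
\begin{equation}\label{eq:scalar}
u-1-\log u\le\big(2+(\log\tfrac1u)_+\big)(\sqrt u-1)^2,\qquad u>0 .
\end{equation}
For $u\ge1$, the right side minus the left side vanishes at $u=1$ and has derivative $(1-u^{-1/2})^2\ge0$. For
$u=v^2<1$, inequality \eqref{eq:scalar} rearranges to $\log\frac1v\le\frac{(1-v)(3-v)}{2v(2-v)}$. This holds because
$\log\frac1v\le\frac{(1-v)(1+v)}{2v}$ and $(1+v)(2-v)\le3-v$.

Let $Q=(1-\zeta)P'+\zeta P$. Apply \eqref{eq:scalar} with $u=Q(y)/P(y)\ge\zeta$ and multiply by $P(y)$, for each $y$
with $P(y)>0$. This gives
\[
Q(y)-P(y)+P(y)\log\frac{P(y)}{Q(y)}\le\Big(2+\log\frac1\zeta\Big)\big(\sqrt{Q(y)}-\sqrt{P(y)}\big)^2,
\]
which also holds when $P(y)=0$. Sum over $y$, and note that $H^2(Q,P)\le H^2(P',P)$ by convexity.
\end{proof}

\end{document}
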